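\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand{\Ints}{{\mathbb Z}}
\newcommand{\Ex}{{\mathbb E}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\VV}{{\mathcal V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\proof}{\noindent{\bf Proof.\ }}
\newcommand{\qed}{\ \ \rule{1ex}{1ex}\medskip}

\begin{document}
\title{A Dichotomy for Route-Lengths in Connected Spatial Networks on Random Points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aldous gave a sufficient condition for a connected network on planar Poisson
points to have linear route-lengths. We show that it is also necessary whenever
the coding radius of the network has tail $O(r^{-2})$, as it does for the minimal
spanning tree (MST). When the condition fails, mean route-lengths are infinite.
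If moreover the network is rotation-invariant or contains the MST, then routes
across distance $r$ have length at least $r^\gamma$ with $\gamma>1$. For an
arbitrary network containing the MST, local or not, we show that the condition is
equivalent to the existence of a finite pattern of points that forces a link
between two large critical percolation clusters. Finally, every network which
contains the MST and has coding radius tail $o(r^{-2})$ is linear, and here $o$
cannot be replaced by $O$.
\end{abstract}

\section{Introduction}

Two kinds of behavior are known for connected networks on random points. In the
relative neighborhood graph (RNG) and its supergraphs, route-lengths are of the
order of Euclidean distance \cite{A1}. In the minimal spanning tree (MST), routes
are fractal \cite{ABNW} and have infinite mean length \cite{A3}. Aldous \cite{A1}
asked which networks are of the first kind, and gave a sufficient condition. We
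will show, for a broad class of networks, that there is no third kind, and we
will give a criterion for telling the two kinds apart.

We keep the vocabulary of \cite{A1}. The {\em cities} are the points of a rate
$1$ Poisson process $\Xi$ in the plane. A {\em rule} assigns to every locally
finite configuration of cities, finite or infinite, a set of straight
{\em roads} between pairs of cities. Rules are measurable and commute with
translations. Roads that cross form a junction. A {\em route} is a path made of
finitely many pieces of roads, and $\ell(\xi,\xi')$ is the infimum of the lengths
of routes from $\xi$ to $\xi'$. We assume throughout that the network on $\Xi$ is
a.s.\ connected. Write $B(z,r)$ for a closed disc, and $B_r=B(0,r)$.

\subsection{Linearity and locality}

The network is {\em linear} if for all bounded sets $U,U'$
\begin{equation}\label{lin}
\Ex\sum_{\xi\in U}\sum_{\xi'\in z+U'}\ell(\xi,\xi')=O(|z|)
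\quad\mbox{as }|z|\to\infty .
\end{equation}
For a bounded set $B$, call a road {\em $B$-sure} if it is present in every
configuration that agrees with $\Xi$ on $B$. The cities in $B$ and the $B$-sure
roads form a subnetwork $\GG(B)$, which increases with $B$. Let $N^0_L$ count the
cities of $[0,L]^2$ outside the largest component of $\GG([0,L]^2)$. Aldous's
condition, {\em asymptotic essential connectedness}, is
\begin{equation}\tag{AEC}
L^{-2}\,\Ex N^0_L\to0 .
\end{equation}
He proved \cite[Theorem 1 and Corollary 2]{A1} that (AEC) implies (\ref{lin}),
and more generally the bound $O(|z|^k)$ when $\ell$ is replaced by $\ell^k$. A
shape theorem then follows \cite{A2}.

For a converse we need a measure of locality. The {\em coding radius} $R_Q$ of a
closed unit square $Q$ with center $q$ is the least integer $r\ge1$ such that all
configurations agreeing with $\Xi$ on $B(q,r)$ have the same roads meeting $Q$.
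It is $\infty$ if there is no such $r$. When $R_Q\le r$ these roads are
$B(q,r)$-sure. Write $R$ for a generic $R_Q$, and call the rule
{\em nearly local} if
\[ P(R>r)=O(r^{-2}). \]
For the RNG and the Delaunay triangulation this tail is exponentially small. The
MST is nearly local too (Proposition \ref{PMST}).

Say that a rule {\em contains the MST} if in every configuration
\begin{quote}
(M)\quad whenever the distance from a finite set of cities to the remaining
cities is attained by a unique pair, that pair is a road.
\end{quote}
On $\Xi$ these pairs form the MST, which is a single tree \cite{Al}.

\begin{Theorem}\label{T1}
A nearly local rule is linear if and only if it satisfies (AEC). If it does not,
then:

(i) the expectation in (\ref{lin}), with $U=U'=[0,1]^2$, is infinite for some
arbitrarily large $z$;

(ii) provided the rule is rotation-invariant or contains the MST, there is
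$\gamma>1$ such that, with probability $\to1$ as $r\to\infty$, every route from
$B_1$ to the complement of $B_r$ has length at least $r^\gamma$.
\end{Theorem}

Condition (AEC) is asymptotic, and has had to be verified model by model. For
rules containing the MST we can replace it by a condition that involves no
estimates. The {\em geometric graph} $\Gamma_r$ joins cities at distance at most
$r$. Let $r_c$ be its percolation threshold, and call the components of
$\Gamma_{r_c}$ {\em critical clusters}. Say that a rule {\em has a shortcut} if
there is a disc $B$ with the following property.
\begin{quote}
For every $b$, with positive probability some two cities that are connected in
$\GG(B)$ lie in different critical clusters, each of diameter greater than $b$.
\end{quote}
The probability may be as small as one likes, and our proof uses only one large
value of $b$. So it is enough to exhibit one finite pattern of cities that still
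works after small perturbations.

\begin{Theorem}\label{T2}
A rule containing the MST satisfies (AEC) if and only if it has a shortcut. In
particular every such rule with a shortcut is linear.
\end{Theorem}

Theorem \ref{T2} assumes no locality. Together with Theorem \ref{T1} it
classifies the nearly local rules that contain the MST: {\em those with a
shortcut are linear in every moment, and those without one have route-lengths at
least $r^\gamma$.} The last result says that no rule of the second kind is more
local than the MST itself.

\begin{Theorem}\label{T3}
A rule that contains the MST and has $P(R>r)=o(r^{-2})$ is linear. This is false
with $O(r^{-2})$ in place of $o(r^{-2})$.
\end{Theorem}

\subsection{Remarks}

{\bf 1.} By Theorem \ref{T2} the MST becomes linear if each city is also joined
to its second nearest neighbor, or if the comparisons that define the tree are
given any fixed tolerance. See section \ref{sec-ex}.

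{\bf 2.} The closest work after \cite{A1} that we know is \cite{HNGS}, which
gives tail bounds under sufficient conditions of the same type as (AEC) and
checks them for Delaunay and creek-crossing graphs. Conclusion (i) was known for
invariant tree networks \cite{A3}, and a version of (ii) for the MST
\cite{ABNW}. Theorem \ref{T1} allows networks with any number of cycles.

{\bf 3.} We adapt three known methods. Part (ii) uses the idea of Aizenman and
Burchard \cite{AB} that a curve with few straight runs is long. Theorem \ref{T2}
uses the enhancement method of Aizenman and Grimmett \cite{AG}, which was applied
to geometric graphs in \cite{FPR}. Theorem \ref{T3} combines the descending
chains of \cite{A1} with a multiscale inequality in the manner of Gou\'er\'e
\cite{Go}.

\section{Proof of Theorem \ref{T1}}

From now on we rescale so that $r_c=1$; the rate of $\Xi$ is then the critical
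rate $\lambda_c$. Unit squares are centered at points of $\Ints^2$. The letters
$c,C$ denote positive constants which may change from line to line. Events defined
by quantifying over the configuration outside a set are analytic or co-analytic,
so their probabilities are well defined.

In outline, if (AEC) fails then at every scale the sure roads can be cut by a
long curve. Near locality leaves only boundedly many places where other roads can
cross that curve. So a long piece of it is crossed by no road at all, and routes
must go around such pieces.

\subsection{Crossings}

Let $\Pi_n=[-3n,3n]\times[-n,n]$. A route {\em crosses} a rectangle if a piece of
it lies in the rectangle and joins the two short sides. Let $q_n(\theta)$ be the
probability that a route in $\GG(B_{10n})$ crosses $\Pi_n$ rotated by $\theta$.

\begin{Lemma}\label{Lcross}
(a) (AEC) implies that $q_n(0)\to1$ and $q_n(\pi/2)\to1$.

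(b) There is an absolute constant $c_0>0$ with the following property. If a rule
is nearly local or contains the MST, and $\min(q_n(0),q_n(\pi/2))>1-c_0$ for some
$n$, then (AEC) holds.
\end{Lemma}

\proof (a) Cover $[-5n,5n]\times[-n/2,n/2]$ by $19$ squares of side $n$, each
overlapping the next by half. By (AEC), with probability $\to1$ the largest sure
components of consecutive squares share a city. Their union then crosses $\Pi_n$.
The vertical case is the same.

(b) Call $v\in2n\Ints^2$ {\em good} if both crossing events, translated to $v$,
occur. This site process has an absolute range of dependence, and the crossings
at neighboring good sites meet. For small $c_0$ a Peierls bound shows that, with
probability $\to1$ as $L\to\infty$, no $*$-connected set of bad sites in
$[0,L]^2$ has diameter above $\log^2L$. Then every horizontal or vertical strip
of width $\log^3L$ is traversed by a path of good sites. So one component
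$\mathcal C$ of $\GG([0,L]^2)$ surrounds every city $\xi$ at distance at least
$2\sqrt L$ from the boundary by a circuit of diameter $O(\log^3L)$. It remains to
join $\xi$ to that circuit by sure roads.

Under (M), grow a tree from $\xi$ by repeatedly adding the city nearest to the
current set, and stop when the tree meets the circuit. With probability $\to1$
the square contains no empty disc of radius $\log L$. Then all these roads have
length $O(\log^3L)$, so by (M) they are sure.

For a nearly local rule, connectivity gives a route from $\xi$ to the circuit,
lying inside the circuit. With probability $1-O(L^{-1}\log^6L)$, all unit squares
within $O(\log^3L)$ of a given one have coding radius at most $\sqrt L$. Then the
roads of that route are sure.

In both cases each unit square far enough from the boundary has all its cities in
$\mathcal C$ with probability $\to1$, uniformly over squares. The Cauchy--Schwarz
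inequality gives (AEC). \qed

\subsection{Walls}

Call a rectangle of length $6n$ and smaller width {\em blocked} if no route
crosses it, in any configuration that agrees with $\Xi$ on the concentric disc of
radius $10n$.

\begin{Lemma}\label{Lwall}
For a nearly local rule and $\eta>0$ there are $\delta>0$ and $n_0$ with the
following property. If $n\ge n_0$ and $q_n(\theta)\le1-\eta$, then every
$6n\times\delta n$ rectangle with long side in direction $\theta$ is blocked with
probability at least $\delta$.
\end{Lemma}

\proof Use coordinates in which $\theta$ is horizontal. The mean number of unit
squares that meet $\Pi_n$ and have $R_Q>n$ is bounded in $n$. So for some fixed
$k$, with probability at least $\eta/2$ there are at most $k$ such squares and
$\GG(B_{10n})$ does not cross $\Pi_n$. On this event some curve in $\Pi_n$ joins
top to bottom and avoids $\GG(B_{10n})$.

Cut $\Pi_n$ into $2k+1$ equal horizontal bands. For large $n$ a unit square meets
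at most two bands, so some band meets only squares with $R_Q\le n$. The roads
meeting that band are $B_{10n}$-sure, and they are determined by the cities
within $10n$ of its center. A piece of the curve joins the two long sides of the
band and avoids these roads, so the band is blocked. By translation invariance
each band is blocked with probability at least $\eta/(4k+2)$. Take this number as
$\delta$. \qed

\subsection{Infinite mean}

Suppose the rule is nearly local and (AEC) fails. By Lemmas \ref{Lcross}(b) and
\ref{Lwall}, for each large $n$ some axis-parallel $6n\times\delta n$ rectangle
is blocked with probability at least $\delta$.

Fix any large integer $b$, and put $S_v=3bv+[0,b]^2$ for $v\in\Ints^2$. These
squares are nonempty independently, with probability close to $1$. Take the
middle third (in width) of our rectangle and extend it by $n$ at both ends. By a
Peierls bound and Menger's theorem, with probability $\to1$ it is traversed by
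$cn$ disjoint lattice paths of nonempty squares. Pick a city in each square. If
the rectangle is blocked, then each path has two consecutive cities with
$\ell\ge\delta n/4$. Otherwise we could concatenate short routes and cross the
rectangle.

Let $N(t)$ count the pairs $\xi\in S_{(0,0)}$,
$\xi'\in S_{(1,0)}\cup S_{(0,1)}$ with $\ell(\xi,\xi')\ge t$. By stationarity
$Cn^2\,\Ex N(\delta n/4)\ge cn$ for all large $n$. Hence $\Ex N(t)\ge c/t$ for
large $t$, and the sum of $\ell$ over all pairs from these squares has infinite
mean. That mean is a finite sum of expectations of the form in (i), each with
$|z|\ge2b$. This proves (i), and so the necessity of (AEC). Sufficiency is
Aldous's theorem.

\subsection{The power law}

Under the hypotheses of (ii), $q_n(\theta)$ is bounded away from $1$ over all
$\theta$ and all large $n$. For a rotation-invariant rule this is Lemma
\ref{Lcross}(b). For a rule containing the MST it follows from Theorem \ref{T2}
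and Proposition \ref{Pnec}, whose proofs do not use this section. So by Lemma
\ref{Lwall}, for $n\ge n_0$ {\em every} $6n\times\delta n$ rectangle is blocked
with probability at least $\delta$.

Fix a large integer $A$, and put $L_k=A^k$ and $T_k=(A+1)^k$. Call a site
$v\in L_k\Ints^2$ {\em $k$-bad} if, in some configuration agreeing with $\Xi$ on
$B(v,10L_k)$, there is a route of length less than $T_k$ which starts in
$B(v,L_k)$ and whose ends are at least $L_k$ apart. Let $p_k$ be the probability
of this event, so $p_0=0$. We claim that
\begin{equation}\label{rec}
p_{k+1}\le CA^4\big(p_k^2+(1-\delta)^J\big),\qquad J=\lfloor A^{1/3}/100\rfloor .
\end{equation}

Measure Euclidean distances in units of $L_k$. Suppose the origin is $(k+1)$-bad.
Stop the offending route when it is first at distance $A$ from its start. Outside
an event of probability $CA^4p_k^2$, all $k$-bad sites within $3A$ of the origin
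lie in one disc of radius $20$. Delete the part of the route between its first
and last visits to the concentric disc of radius $22$. Two pieces remain, perhaps
trivial, with end-to-end distances $d_1\ge d_2$ satisfying $d_1+d_2\ge A-44$.

Cut each piece whenever it first reaches distance $1$ from the previous cut
point. Let $N_i$ be the number of complete steps in piece $i$, so that
$d_i\le N_i+1$. Each step starts within $1$ of a site that is not $k$-bad, and so
has length at least $T_k$. Thus $N_1+N_2\le A$, and therefore
\[ d_1\ge A/3,\qquad N_1+1\le d_1+46 . \]
So the cut points of the first piece lie in an ellipse with foci at its ends and
major axis $d_1+46$. Hence the piece stays within $C\sqrt A$ of the segment
joining the two sites nearest its ends.

Along the middle of this segment place $J$ rectangles of size $6n\times\delta n$,
where $n=A^{2/3}$, with centers $21n$ apart. For large $A$ the piece crosses all
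of them, so none is blocked. For a given segment these $J$ events are
independent, and there are at most $CA^4$ segments. This proves (\ref{rec}). For
large $A$, induction now gives $p_k\le A^{-5}$ for all $k$.

Given $r$, choose $k$ with $L_k\le\sqrt r<L_{k+1}$, and put
$m=\lfloor r/(10L_k)\rfloor$. The $k$-bad sites have an absolute range of
dependence and small density. So with probability $\to1$, every self-avoiding
$*$-path of $m$ sites from the origin has at least $m/2$ sites that are not
$k$-bad. A route from $B_1$ to the complement of $B_r$ visits the cells of such a
path. Choose $cm$ of these sites at mutual distances above $10L_k$. Each gives a
piece of the route of length at least $T_k$, and the pieces are disjoint. The
route therefore has length at least $cr(1+1/A)^k$. This proves (ii) for any
$\gamma<1+\log(1+1/A)/(2\log A)$. \qed

\section{Proof of Theorem \ref{T2}}

Throughout this section the rule satisfies (M). Distances between Poisson cities
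are a.s.\ distinct. A {\em hop} is a step between consecutive points of a
sequence; it need not be a road.

\subsection{Tools from continuum percolation}

The {\em occupied} set is the union of the discs of radius $1/2$ about the
cities, and the {\em vacant} set is its complement. We use the following facts.

\medskip\noindent
(P1) For each fixed aspect ratio, the probabilities of occupied and of vacant
crossings of large rectangles are bounded away from $0$ and $1$. At rate
$\lambda$ with $\lambda r^2>\lambda_c$, the probability that $\Gamma_r$ crosses
such a rectangle tends to $1$ \cite[Theorem 1.1]{ATT}.

\smallskip\noindent
(P2) For $r<1$ the diameters of clusters of $\Gamma_r$ have exponential tails.
For $r>1$ the probability that $\Gamma_r$ has no circuit around the annulus
$B_{2n}\setminus B_n$ is exponentially small in $n$
(\cite[Chapter 10]{Pe}, \cite[Theorem 1.2]{ATT}).

\medskip
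The next lemma lets us delete and insert cities.

\begin{Lemma}\label{Lsurg}
Let $\Phi$ be a Poisson process on a bounded set $Z$ with rate at most
$2\lambda_c$, and let $\Phi'$ have half that rate. Let $\VV$ be a family of
configurations with at most $M$ points. If $P(W\cup\Phi'\in E)\ge\kappa$ for
every $W\in\VV$, then
\[ P(\Phi\in E)\ge\kappa\,2^{-M}e^{-\lambda_c|Z|}\,
P(\mbox{some subset of $\Phi$ is in }\VV). \]
\end{Lemma}

\proof If $\mu$ is the mean measure of $\Phi$, the last probability is at most
$\sum_{j\le M}\mu^{\otimes j}(\VV)/j!\le2^Me^{\mu(Z)/2}P(\Phi'\in\VV)$. Now write
$\Phi$ as the union of two independent copies of $\Phi'$. \qed

\subsection{Crossings produce a shortcut}

With Lemma \ref{Lcross}(a), the following shows that (AEC) implies a shortcut.

\begin{Proposition}\label{Pnec}
There are $c_1>0$ and $n_1$ such that, if $q_n(\theta)>1-c_1$ for some $n\ge n_1$
and some $\theta$, then the rule has a shortcut.
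\end{Proposition}

\proof Take $\theta$ horizontal. Consider five vertical rectangles of width $n/4$
and height $40n$, centered at $(jn,0)$ for $|j|\le2$. By (P1) and independence,
with probability at least some $c_1>0$ there are vacant crossings for
$j=0,\pm2$ and occupied crossings for $j=\pm1$. So with positive probability this
happens and also $\GG(B_{10n})$ contains a crossing $\Sigma$ of $\Pi_n$.

Delete all cities outside $[-15n,15n]^2$. For $j=\pm1$ there remains a path of
$\Gamma_1$ from the bottom of this square to its top. Above the top city of each
path add a vertical line of cities, with spacing close to $0.9$, up to height
$200n+b$. By Lemma \ref{Lsurg} the resulting patterns occur with positive
probability, with no other cities in a large disc. They still have the sure
crossing $\Sigma$. Because of the vacant crossings, the two paths lie in
different critical clusters $C_\pm$, both within the strip $|x_1|<3n$.

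Let $xy\subset B_{50n}$ be an edge of the minimal spanning tree of the finite set
$C_+$. The sets reachable from $x$ and from $y$ by hops shorter than $|x-y|$ are
disjoint. So one of them omits the added city of $C_+$ nearest to height $60n$,
and therefore lies in $B_{70n}$. By (M) applied to that set, $xy$ is
$B_{100n}$-sure. The tree path between the bottom and top cities of our path
consists of such edges, and it must meet $\Sigma$. The same holds for $C_-$. So
$C_+$ and $C_-$ are connected in $\GG(B_{100n})$, and $b$ was arbitrary. \qed

\subsection{Outline of the converse}

For $r<1$, an edge of $\Gamma_r$ can be replaced by a sure route inside its own
cluster, which is small. But $\Gamma_r$ has no long paths. We will show that it
acquires long paths when shortcuts are added, if $r$ is close enough to $1$. For
this we must be able to insert a copy of the shortcut wherever two long paths
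almost meet. That needs a geometric lemma.

\subsection{Leading two paths apart}

\begin{Lemma}\label{Llead}
Let $b$ be sufficiently large and $0.99\le r\le1$. Let $\alpha,\beta$ be finite
sequences of points, at distance greater than $r$ from each other. Suppose both
start on the same side of the annulus $b\le|x|\le b+20$ and end on the other
side, and that all their hops ending in or beyond the annulus have length at most
$r$. Let $S$ be the concentric circle $100$ beyond the annulus. Then we can cut
the sequences short and continue each by at most $M(b)$ new points, so that:

(a) the new hops have length at most $0.9$;

(b) each new point is at distance at least $1.05$ from the other sequence, and at
least $4$ from the starting side of the annulus;

(c) the sequences end at the two points where $S$ meets the horizontal axis, and
they come within $3$ of $S$ only in a final radial approach to those points.
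\end{Lemma}

\proof Call radial distance past the starting side {\em depth}. For
$5\le t\le15$, the {\em overshoot} of a sequence is the amount by which its first
depth greater than $t$ exceeds $t$. Successive record depths differ by at most
$1$. So the set of $t$ with overshoot above $0.6$ has measure at most
$0.4\times12<5$. Choose $t$ with both overshoots at most $0.6$, and stop the
sequences at their first points $x,y$ of depth greater than $t$.

Suppose $|x-y|\le10$. Take the direction of increasing depth at $x$ as vertical.
For large $b$, differences of depth and of height near $x$ agree to within
$0.01$. So the horizontal distance between $x$ and $y$ is at least
$(0.99^2-0.61^2)^{1/2}>0.77$; say $x$ is on the left. Continue from $x$ by three
hops of length $0.9$ in the direction $20^\circ$ left of vertical, and from $y$
by three hops $20^\circ$ right of vertical.

Each new point from $x$ is at horizontal distance at least
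$0.77+0.9\sin20^\circ>1.05$ from $y$ and from the points following $y$. Now let
$w$ be a nearby earlier point of the sequence of $y$. It is at most $0.01$ higher
than $x$, and $|w-x|>0.99$. So $w-x$ makes an angle of at least $69^\circ$ with
the new direction, and the distance from $w$ to the first new point is at least
\[ (0.99^2+0.9^2-2\cdot0.99\cdot0.9\cos69^\circ)^{1/2}>1.05 . \]
The later new points are more than $1.6$ higher than $w$. The same estimates hold
with $x$ and $y$ exchanged. If $|x-y|>10$, make three radial hops from each, and
the same argument applies.

The two ends are now more than $2.5$ apart, and more than $1.8$ deeper than every
old point. Move them apart along circles until they are on opposite rays, and
then radially to a common depth. Keeping them antipodal, spiral onto the
horizontal axis over the next $50$ units of depth, and follow the axis to $S$.
Place points along these curves. \qed

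Suppose the rule has a shortcut, with disc $B_a$. Fix $b>a$ large enough for
Lemma \ref{Llead}, and put $h=b+120.4$. With positive probability two cities
connected in $\GG(B_a)$ begin paths of $\Gamma_1$, in different clusters, that
leave $B_{b+20}$. Apply the lemma with $r=1$. Keep only the cities of $B_a$ and
of the two continued paths, allowing each new point to move by $0.01$. By Lemma
\ref{Lsurg} there are $M<\infty$ and $r_0\in[0.99,1)$ such that, with positive
probability, the cities in $B_h$ form a {\em key}. By this we mean:

\medskip\noindent
(K1) there are at most $M$ of them, and two of them, $u_+$ and $u_-$, are
connected in $\GG(B_a)$ but not in the graph $\Gamma_1$ on the key;

\smallskip\noindent
(K2) there is a city within $0.01$ of each of the points $(\pm(h-0.4),0)$;

\smallskip\noindent
(K3) every city within $2$ of $\partial B_h$ is within $3$ of $(h,0)$ or
$(-h,0)$, and is connected in $\Gamma_{r_0}$ to $u_+$ or $u_-$ respectively.

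\subsection{The differential inequality}

Put $K=h+120.4$ and $K'=K+a+10$. Let $r_0\le r<1$ and $0<\eps\le\lambda_c$. For
large $n$ let $D=[-4n,4n]\times[-n/2,n/2]$, and call
\[ D^\circ=\{|x_1|\le4n-K',\ |x_2|\le n/2-K'\} \]
its {\em core}. In this subsection $\Xi$ has rate $\lambda_c+\eps$ where
$|x_1|>4n-K'$, rate $\lambda\in[\lambda_c,\lambda_c+\eps]$ in the core, and rate
$\lambda_c$ elsewhere. Declare each $z\in\Ints^2$ {\em active} independently with
probability $s\in[1/4,3/4]$.

Define a graph $H$ on the cities in $D$. It has the edges of $\Gamma_r$. Also,
for each active $z$ such that $B(z,a)$ contains at most $M$ cities, it has an
{\em extra edge} between any two cities that are connected in $\GG(B(z,a))$. Let
$F$ be the event that $H$ has a path from within distance $1$ of the left side of
$D$ to within distance $1$ of the right side. Put $f(\lambda,s)=P(F)$. The event
$F$ is increasing in the set of active sites, but need not be increasing in
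$\Xi$.

\begin{Proposition}\label{Pdiff}
$\partial f/\partial\lambda\le C_1\,\partial f/\partial s$, where $C_1$ does not
depend on $n,r,\eps,\lambda$ or $s$.
\end{Proposition}

\proof Call a site {\em pivotal} if its status decides $F$. Call a point $x$
pivotal if $F$ holds for $\Xi\cup\{x\}$ but not for $\Xi$. By Russo's formula and
its Poisson version \cite[Chapter 19]{LP},
\[ \frac{\partial f}{\partial s}=\sum_wP(w\mbox{ pivotal}),\qquad
\frac{\partial f}{\partial\lambda}\le\int_{D^\circ}P(x\mbox{ pivotal})\,dx . \]
Fix a unit square $Q$ that meets the core, with center $z$. Let $Z=B(z,K)$, and
let $\Lambda$ be the set of sites within $K+a+1$ of $z$. It is enough to prove
\begin{equation}\label{local}
\int_QP(x\mbox{ pivotal})\,dx\le C\sum_{w\in\Lambda}P(w\mbox{ pivotal}).
\end{equation}

Suppose $x$ is pivotal, and deactivate the sites of $\Lambda$ one at a time.
Either $x$ is still pivotal at the end, an event we call $E_x$, or at some stage
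$x$ is pivotal and the next site is pivotal for $\Xi\cup\{x\}$. Changing statuses
in $\Lambda$ changes probabilities by a bounded factor. So
\begin{equation}\label{split}
P(x\mbox{ pivotal})\le C\sum_{w\in\Lambda}
P(x\mbox{ pivotal},\ w\mbox{ pivotal for }\Xi\cup\{x\})+P(E_x).
\end{equation}

{\em The first term.} By the Mecke formula, the integral over $Q$ of the summand
is at most $\lambda_c^{-1}\Ex[Y;\ w\mbox{ pivotal}]$, where $Y$ counts the cities
in $Q$ whose removal destroys $F$. We claim that $Y\le C$. Boundedly many cities
of $Q$ lie in some disc $B(w',a)$, $w'\in\Ints^2$, that contains at most $M+1$
cities. Removing any other city simply deletes one vertex of $H$. If that
destroys $F$, the city lies on a fixed path realizing $F$ with the fewest edges.
Non-consecutive cities of that path are more than $r$ apart, so only boundedly
many of them are in $Q$.

{\em The second term.} Condition on the cities outside $Z$ and on the statuses
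outside $\Lambda$, and keep $\Lambda$ inactive for the moment. Then no extra edge
has an end in $Z$ or depends on the cities in $Z$. Suppose $E_x$ occurs for some
$x\in Q$. A path with the fewest edges realizing $F$ for $\Xi\cup\{x\}$ splits at
$x$ into a path $\alpha$ from the left and a path $\beta$ from the right. These
lie in different components of $H$ for $\Xi$, and they have boundedly many cities
in $Z$.

Apply Lemma \ref{Llead} inwards, across the annulus $K-20\le|y-z|\le K$. The
continued paths end at $z+(\pm(h+0.4),0)$. Let $W$ be the set of old cities in
$Z$ on the two continued paths, and let $\VV$ be the family of all sets $W$ that
can arise in this way.

Suppose now that the cities in $Z$ are exactly $W$, one city within $0.01$ of
each new point, and a key centered at $z$. By Lemma \ref{Llead} and (K1)--(K3),
the left side of $D$ is then connected to one of $u_\pm$ and the right side to
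the other, while $F$ still fails. Activating $z$ adds the extra edge $u_+u_-$. So
$z$ is pivotal. A Poisson process on $Z$ with half the rate supplies exactly the
required additional cities with probability bounded below, uniformly in $W$.
Lemma \ref{Lsurg} therefore gives
\[ P(z\mbox{ pivotal})\ge c\,4^{-|\Lambda|}\,P(E_x\mbox{ for some }x\in Q). \]
Integrating (\ref{split}) over $Q$ now gives (\ref{local}). \qed

\subsection{Completing the proof}

Take $\eps=\min(\lambda_c,1/(2C_1))$. Then choose $r\in[r_0,1)$ with
$(\lambda_c+\eps)r^2>\lambda_c$. Integrating Proposition \ref{Pdiff} along a
segment gives
\[ f(\lambda_c,3/4)\ge f(\lambda_c+\eps,1/4). \]
The right side tends to $1$ as $n\to\infty$ by (P1), since $\Gamma_r$ is then
supercritical on $\{|x_2|\le n/2-K'\}$. On the left side the rate is $\lambda_c$
throughout $\{|x_1|\le4n-K'\}$. So for the original homogeneous process, with
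probability $\to1$, $H$ has a path in $D$ from $\{x_1<-3.5n\}$ to
$\{x_1>3.5n\}$.

Replace each extra edge of this path by a sure route in its disc. By (P2), with
probability $\to1$ all clusters of $\Gamma_r$ meeting $D$ have diameter at most
$\sqrt n$. By (M) the edges of their minimal spanning trees are then
$B_{10n}$-sure. Replace each edge of $\Gamma_r$ on the path by the corresponding
tree path. The result is a route in $\GG(B_{10n})$ that crosses $\Pi_n$. Thus
$q_n(0)\to1$, and in the same way $q_n(\pi/2)\to1$. Lemma \ref{Lcross}(b) gives
(AEC). \qed

\section{Networks near the minimal spanning tree}

\subsection{Proof of Theorem \ref{T3}}

Assume (M) and $P(R>r)=o(r^{-2})$. Put $\rho_Q=R_Q+10$. Suppose that $x\in Q$ and
$y$ are cities with $|x-y|\le2$, and that $xy$ is not a road. It is still not a
road after we delete all cities farther than $R_Q+3$ from the center of $Q$. In
that finite configuration apply (M) to the set reachable from $x$ by hops shorter
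than $|x-y|$. This set must contain $y$. So $xy$ can be replaced by a chain of
strictly shorter hops, whose ends lie in squares within $\rho_Q$ of $Q$. (We
locate squares by their centers.) Repeat this for each hop that is not a road. If
the procedure stays in a bounded region then it terminates, giving a route from
$x$ to $y$.

To confine the procedure we sort hops by length. For an interval $I\subset[0,2]$,
an {\em $I$-chain} is a sequence of unit squares $Q_0,Q_1,\ldots$, each
containing an end of some pair of cities whose distance is in $I$, with $Q_{i+1}$
within $\rho_{Q_i}$ of $Q_i$. Let $E_I(m)$ be the event that some $I$-chain with
all $\rho_{Q_i}\le m$ starts in $B_m$ and ends at its first exit from $B_{8m}$.
This event depends only on the cities in $B_{11m}$. Write $\pi_I(m)$ for its
probability.

Suppose $E_I(100m)$ occurs and all squares in $B_{900m}$ have $\rho_Q\le m$. Then
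two translates of $E_I(m)$ occur, by points of $m\Ints^2\cap B_{900m}$ that are
more than $22m$ apart. So for an absolute constant $C_2$,
\[ \pi_I(100m)\le C_2\,\pi_I(m)^2+C_2\,m^2P(R>m-10). \]
The last term tends to $0$. Choose $m_0$ so that it is at most $1/(4C_2)$ for all
$m\ge m_0$. Then divide $[0,2]$ into $k$ intervals so short that
$\pi_I(m_0)\le1/(2C_2)$ for each of them. This is possible because $E_I(m_0)$
requires a pair of cities in $B_{11m_0}$ whose distance is in $I$. Along
$m=100^jm_0$ it follows that $\pi_I(m)\le1/(2C_2)$, and then that $\pi_I(m)\to0$.

For such $m$ put $n=100km$. With probability $\to1$ the following all hold:
\begin{itemize}
\item every square in $B_{10n}$ has $\rho_Q\le m$;
\item no translate of any of the $k$ events $E_I(m)$ by a point of
$m\Ints^2\cap B_{10n}$ occurs;
\item $\Gamma_2$ crosses $[-4n,4n]\times[-n/2,n/2]$.
\end{itemize}
Run the procedure on each hop of this crossing. Lengths decrease along any
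sequence of replacements, so the sequence passes through each interval at most
once. It therefore moves at most $11km<n/4$ in all. We obtain a crossing of
$\Pi_n$ by roads, and these roads are $B_{10n}$-sure. The vertical direction is
the same. Lemma \ref{Lcross}(b) gives (AEC), and hence linearity.

The second assertion of Theorem \ref{T3} follows from the next result.

\subsection{The minimal spanning tree is nearly local}

Define the MST rule on every configuration by making $xy$ a road unless some
finite chain of strictly shorter hops joins $x$ to $y$. This rule satisfies (M).

\begin{Proposition}\label{PMST}
The MST rule is nearly local, and is not linear.
\end{Proposition}

\proof The MST has no circuits, whereas by Lemma \ref{Lcross}(a) a network
satisfying (AEC) does. So by Theorem \ref{T1} we need only prove near locality.

Let $Q$ be a unit square with center $q$. Outside an event of probability
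$Ce^{-cn}$, every disc of radius $n/20$ in $B(q,n)$ has a city in its interior,
and $\Gamma_2$ has a circuit around $B(q,2n)\setminus B(q,n)$. Assume this. The
lune of a segment that meets $Q$ and is longer than $n/10$ contains such a disc.
So that segment is not a road, whatever lies outside $B(q,10n)$.

Call a shorter pair $xy$ that meets $Q$ {\em undecided} if, among the cities of
$B(q,10n)$, the sets reachable from $x$ and from $y$ by hops shorter than $|x-y|$
are disjoint and both leave $B(q,9n)$. The status of every other pair is
determined by the cities in $B(q,10n)$. An undecided pair has $|x-y|\le2$, since
otherwise both sets would contain the circuit.

Now consider $\Gamma_t$ on the cities in $B_{6n}$ as $t$ increases from $0$ to
$2$. Call a cluster {\em spanning} if it has a city in $B_{2n}$ and a city
outside $B_{5n}$. If $Q\subset B_n$, each undecided pair merges two spanning
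clusters. The number of mergers is at most the number $N$ of {\em births}, that
is, spanning clusters which at the time they form contain no earlier spanning
cluster. Averaging over $Q\subset B_n$ gives
\[ P(R>10n)\le Ce^{-cn}+Cn^{-2}\,\Ex N . \]
It remains to bound $\Ex N$. The clusters at birth are disjoint sets of cities.
Those born at times $t\le1$ give disjointly occurring occupied crossings of the
annulus $B_{4n}\setminus B_{3n}$.

Let $N'$ be the number born at times $t>1$. Each of these is a union of clusters
of $\Gamma_1$ in $B_{6n}$, and contains a polygonal path across
$B_{5n}\setminus B_{2n}$. These paths are disjoint, because crossing edges of
$\Gamma_t$ lie in the same cluster. Between two cyclically consecutive paths
there is a vacant crossing. Indeed, otherwise an occupied chain of discs would
touch both paths. A city within $1/2$ of an edge of $\Gamma_t$ is within $t$ of
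one of its ends, so the cities of that chain would belong to both clusters.

Cities from different ones of these $N'$ clusters are more than $1$ apart. So a
segment of length $2$ meets boundedly many of the paths. We can therefore select
at least $cN'-1$ vacant crossings of $B_{4n}\setminus B_{3n}$ at mutual distances
above $2$, and these occur disjointly.

By (P1) and the Harris--FKG inequality, a crossing of this annulus of either kind
has probability at most $1-c$. The van den Berg--Kesten--Reimer inequality for
Poisson processes \cite{GR} bounds the probability of $j$ disjoint occurrences by
$(1-c)^j$. Hence $\Ex N\le C$. \qed

\subsection{Examples}\label{sec-ex}

Each of the following rules contains the MST, and none has a bounded coding
radius.

\medskip\noindent
(a) The MST, together with a road from each city to its second nearest neighbor.

\smallskip\noindent
(b) For fixed $\eta>0$, the rule that makes $xy$ a road unless a chain of hops
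shorter than $|x-y|/(1+\eta)$ joins $x$ to $y$.

\smallskip\noindent
(c) For fixed $r$, the graph $\Gamma_r$ together with the edges of the RNG that
join different components of $\Gamma_r$. This way of connecting a network was
proposed in \cite[section 3.3]{A1}. The critical value $r=r_c$ is allowed.

\medskip
All three are linear by Theorem \ref{T2}, and one pattern serves for all of them.
Put a city at the origin and two cities near $(\pm g,0)$, where $g=2$ in (a) and
(b), and $g=2\max(1,r)$ in (c). From these two run long lines of cities outwards
along the axis, with spacing near $0.9$. Leave the rest of a large disc empty.
The two lines are different critical clusters, and in each example both roads at
the origin are $B_{10g}$-sure.

\subsection{What remains open}

Theorem \ref{T3} fails if (M) is simply omitted. Joining each city to the nearest
city on its right gives a tree \cite{CT} whose coding radius has an exponential
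tail. That rule has a preferred direction. We do not know whether every connected
rotation-invariant rule with $P(R>r)=o(r^{-2})$ is linear; by Theorem \ref{T1}, a
counterexample would have route-lengths at least $r^\gamma$. We also give no
necessary condition for rules that are not nearly local, and our argument gives
no useful numerical value for $\gamma$.

\end{document}
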